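\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}

\title{The volume of classical and quantum correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bell polytope, volume, random matrix}

\begin{document}

\begin{abstract}
We compare the volumes of the classical and the quantum correlations in a Bell experiment with two parties, two outcomes and $n$ measurements per party. Cabello computed the ratio for $n=2$. We prove that for large $n$ almost every quantum correlation is nonlocal: the classical ones form a fraction $r_n^{n^2}$ of the volume, where $0.94-o(1)\leq r_n\leq 0.955$. We also find the exact asymptotics of the volume radius of the quantum set. If both parties have many measurements but one has many more than the other, we determine the rate exactly: it is $\sqrt{2/\pi}$ per dimension. The main step is the construction of approximate local models for random matrices with prescribed singular values.
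\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem says that quantum mechanics produces correlations which have no classical explanation. Cabello \cite{Cab} asked for a quantitative version: {\it How large a part of the quantum correlations is classical?} Suppose that each of two parties chooses one of $n$ measurements with outcomes $\pm1$. The expected products of the outcomes form an $n\times n$ matrix, and there are two convex bodies of such matrices to compare.
\begin{enumerate}
\item {\bf (Classical correlations)} {\it The Bell polytope $L_n$ is the convex hull of the matrices $xy^T$ with $x,y\in\{-1,1\}^n$.}
\item {\bf (Quantum correlations)} {\it By Tsirelson's theorem \cite{Tsi}, the quantum set $Q_n$ consists of the matrices $(u_i\cdot v_j)_{i,j}$, where the $u_i$ and $v_j$ are Euclidean vectors of length at most $1$.}
\end{enumerate}
The measure proposed in \cite{Cab} is volume. We write
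$$r_n:=\bigl(\vol(L_n)/\vol(Q_n)\bigr)^{1/n^2}.$$

For $n=2$ the ratio of the volumes is $(8/3\pi)^2$ \cite{Cab}. Relative volumes in further small experiments were estimated numerically in \cite{DBAC,LVL}. For large $n$, Grothendieck's inequality $Q_n\subseteq K_GL_n$ gives $0.56\leq r_n\leq1$. To our knowledge it was not known whether $\vol(L_n)/\vol(Q_n)$ tends to zero. The symmetric analogue shows that the answer is not automatic. The volume ratio of the cut polytope and the elliptope, studied in \cite{ADD}, decreases at first, but it eventually tends to one \cite{Cut}.

Much more is known about other ways of sampling. Random Bell inequalities were studied in \cite{Amb}, and correlations of independent random vectors in \cite{GJPV}. The closest earlier work is due to Gonz\'alez-Guill\'en, Lancien, Palazuelos and Villanueva \cite{GLPV}. They show, for a wide class of bi-orthogonally invariant random directions, that with high probability the radius of $L_n$ is at most $\sqrt{15/16}+o(1)$ times the radius of $Q_n$. Volume, however, can be carried by a set of directions of probability $e^{-cn^2}$. For example, it follows from \cite{GLPV} and Theorem \ref{thmq} below that the directions of typical Gaussian matrices carry less than a $0.97^{n^2}$ fraction of $\vol(Q_n)$. Moreover, neither of our two bodies is orthogonally invariant.

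{\it Our method compares both bodies with sets that are defined in terms of singular values alone. This turns the volume problem into a question about the action of a random matrix: which second moments can two sign vectors have on its singular subspaces?}

We prove the following two theorems.

\begin{theorem}\label{thmq} {\bf (Volume of the quantum set)}
$$\lim_{n\to\infty}\sqrt n\,\vol(Q_n)^{1/n^2}=\pi^{3/2}e^{1/4}/\sqrt2.$$
\end{theorem}

\begin{theorem}\label{main} {\bf (Almost every quantum correlation is nonlocal)}
$$0.94\leq\liminf_{n\to\infty}r_n\leq\limsup_{n\to\infty}r_n<0.955.$$
\end{theorem}

Thus the classical fraction is $e^{-\Theta(n^2)}$. Since $1.04\cdot0.955<1$, all but an $e^{-cn^2}$ fraction of $Q_n$ lies outside $1.04L_n$, and so violates some Bell inequality by at least four percent. The two bounds in Theorem \ref{main} do not coincide, and we do not prove that $r_n$ converges.

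\noindent{\bf Averaging over rotations:} The upper bound uses Minkowski averaging, as in the classical proof of Urysohn's inequality. We bound the averaged body by a first moment estimate, which extends the estimate of \cite{GLPV} for Haar orthogonal matrices to arbitrary singular values. Volumes of invariant sets are computed by logarithmic potential theory, as in the work on Schatten balls \cite{SR,KPT}.

\noindent{\bf Local models:} For the lower bound we average $xy^T$ over all pairs of sign vectors with prescribed second moments on the singular subspaces of a random matrix. A second moment calculation shows that this average is close to the matrix. Moment calculations of this type are familiar from orthogonally invariant spin glasses \cite{MPR,BS}. Here there are two overlaps, and we need the moments up to a factor $1+o(1)$.

\noindent{\bf Other experiments:} In Section \ref{gen} we show that both theorems remain true when the marginals are recorded as well. We also find the exact rate for unbalanced experiments.

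\section{Volumes and singular values}

For $n\times n$ real matrices let $\langle A,B\rangle:=n^{-1}\tr(A^TB)$. We denote the corresponding norm by $\|\cdot\|_2$ and its unit ball by $\mathbb B_n$. Volume is the Lebesgue measure in the entries, and $v(K):=\sqrt n\,\vol(K)^{1/n^2}$. Throughout, $U$ and $V$ are independent Haar distributed elements of $O(n)$, and $S$ is the sphere of radius $\sqrt n$ in $\R^n$. The empirical distribution of the singular values of $C$ is $\rho_C$, and $d_2$ is the quadratic Wasserstein distance.

\begin{definition} {\bf (Potential and entropy)} For a signed measure $\mu$ on $\R$ let $P_\mu(x):=\int\log|x-y|\,d\mu(y)$ and $\En(\mu):=\int P_\mu\,d\mu$. For a probability measure $\rho$ on $[0,\infty)$ with symmetrization $\tilde\rho$ let
$$\chi(\rho):=\En(\tilde\rho)+\tfrac14+\tfrac12\log(2\pi e).$$
\end{definition}

Under Lebesgue measure the singular values have density proportional to $\prod_{i<j}|t_i^2-t_j^2|$. The standard asymptotics of logarithmic gases (see \cite[Chapter 5]{HP} and \cite[Section 2.6]{AGZ}) therefore take the following form. The additive constant in $\chi$ is fixed by the Gaussian case.

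\begin{lemma}\label{gas}
\begin{enumerate}
\item Let $\rho$ be a probability measure on $[0,B]$ and let $\varepsilon>0$. Let $\Omega_n(\rho,\varepsilon)$ be the set of matrices $C$ with operator norm at most $B+1$ and $d_2(\rho_C,\rho)<\varepsilon$. Then $\liminf\log v(\Omega_n(\rho,\varepsilon))\geq\chi(\rho)$.
\item Let $f:[0,\infty)\to\R$ be continuous with $\liminf_{t\to\infty}f(t)/t>0$, and let $b_n\to b$. Then
$$\limsup_{n\to\infty}\log v\Bigl(\Bigl\{C:\int f\,d\rho_C\leq b_n\Bigr\}\Bigr)\leq b+\sup_\rho\Bigl(\chi(\rho)-\int f\,d\rho\Bigr),$$
where $\rho$ runs through the compactly supported probability measures.
\end{enumerate}
\end{lemma}

A uniformly random element of $\Omega_n(\rho,\varepsilon)$ has the distribution of $U\Delta V^T$, where $\Delta$ is diagonal with increasing non-negative entries and is independent of $U,V$.

The logarithmic kernel is negative definite on measures of total mass zero. Hence
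\begin{equation}\label{tangent}
\En(\nu)\leq2\int P_\mu\,d\nu-\En(\mu)
\end{equation}
for every compactly supported probability measure $\nu$ and every signed measure $\mu$ of total mass $1$ such that $|\mu|$ has finite energy and a finite logarithmic moment.

\begin{definition} {\bf (Ullman distribution)} Let $Y$ and $\Theta$ be independent and uniform on $[0,1]$ and $[0,\pi]$. We denote the law of $BY\cos\Theta$ by $\upsilon_B$ and the law of its absolute value by $\rho^B$.
\end{definition}

The first two moments of $\rho^B$ are $B/\pi$ and $B^2/6$. The potential of the law of $b\cos\Theta$ is $\log(b/2)$ on $[-b,b]$ and $\log(b/2)+\operatorname{arcosh}(|x|/b)$ outside. Averaging over $b\in[0,B]$ and using $\int_0^1\operatorname{arcosh}(1/t)\,dt=\pi/2$, we get
\begin{equation}\label{ullman}
P_{\upsilon_B}(x)\leq\frac{\pi|x|}{2B}+\log\frac B2-1,
\end{equation}
with equality on $[-B,B]$. In particular $\En(\upsilon_B)=\log(B/2)-1/2$.

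\begin{proof}[Proof of Theorem \ref{thmq}] The claimed limit is $e^{\chi(\rho^\pi)}$. Every $C\in Q_n$ is a product of two matrices with Frobenius norm at most $\sqrt n$, so $\int t\,d\rho_C\leq1$. By \eqref{tangent} and \eqref{ullman} with $\mu=\upsilon_\pi$ we have $\chi(\rho)-\int t\,d\rho\leq\chi(\rho^\pi)-1$. The upper bound follows from Lemma \ref{gas}.

For the lower bound we use the factorization $U\Delta V^T=(U\Delta^{1/2})(V\Delta^{1/2})^T$, as in \cite{GLPV}. If $\Delta\in\Omega_n(\rho^\pi,\varepsilon)$, then the squared length of each row of the two factors has mean at most $1+\varepsilon$. It is a $2(\pi+1)$-Lipschitz function of a uniform unit vector. By concentration on the sphere, all $2n$ squared lengths are at most $1+2\varepsilon$ with probability $1-o(1)$, uniformly in $\Delta$. So at least half of $\Omega_n(\rho^\pi,\varepsilon)$ lies in $(1+2\varepsilon)Q_n$ for large $n$. We apply Lemma \ref{gas} and let $\varepsilon\to0$.
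\end{proof}

The next lemma says that approximate local models suffice for estimating volume.

\begin{lemma}\label{thick} {\bf (Thickening)} For every $\delta>0$ there is $\varepsilon>0$ such that $v(L_n+\varepsilon\mathbb B_n)\leq(1+\delta)e^\delta v(L_n)$ for all $n$.
\end{lemma}

\begin{proof} The dual Sudakov inequality \cite{PT} states that the Euclidean unit ball can be covered by at most $\exp(c(\E\|\gamma\|_K/t)^2)$ translates of $tK$. Here $K$ is a symmetric convex body, $\gamma$ is standard Gaussian, and $c$ is an absolute constant. Matrices of operator norm at most $1$ belong to $Q_n$, and $Q_n\subseteq2L_n$ by Grothendieck's inequality. So $\E\|\gamma\|_{L_n}\leq4\sqrt n$.

The ball $\varepsilon\mathbb B_n$ has Euclidean radius $\varepsilon\sqrt n$, so it is covered by $\exp(16c\varepsilon^2n^2/\delta^2)$ translates of $\delta L_n$. The same number of translates of $(1+\delta)L_n$ cover $L_n+\varepsilon\mathbb B_n$. It is enough to take $16c\varepsilon^2=\delta^3$.
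\end{proof}

\section{The rotational average of the Bell polytope}

The following two functions appear in both halves of the proof. For $u\geq0$ let
\begin{equation}\label{deflam}
\Lambda(u):=\max_{0\leq\phi<1}\bigl(u\phi+\tfrac12\log(1-\phi^2)\bigr),\qquad W(u):=u-\Lambda(u).
\end{equation}
The maximizer satisfies $u=\phi/(1-\phi^2)$, that is, $\phi=2u/(1+\sqrt{1+4u^2})$. With this $\phi$ we have
\begin{equation}\label{wform}
W(u)=\frac{\phi}{1+\phi}-\frac12\log(1-\phi^2),\qquad uW'(u)=\frac\phi{1+\phi}=u+\frac12-\sqrt{u^2+\frac14}.
\end{equation}
So $t\mapsto W(e^t)$ is increasing, convex and $\frac12$-Lipschitz. Also $\Lambda(u)\leq u^2/2$.

Let $K_n$ be the convex body with support function $A\mapsto\E\max_{x,y}(Ux)^TA(Vy)$ with respect to the trace pairing, where $x,y$ run through the sign vectors. It is invariant under left and right orthogonal multiplication. It is a limit of Minkowski averages of isometric copies of $L_n$, so the Brunn--Minkowski inequality gives $\vol(L_n)\leq\vol(K_n)$.

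\begin{lemma}\label{first} {\bf (First moment bound)} Fix $\lambda>1$. Uniformly for $C\in K_n$,
$$\int\Lambda(\lambda t)\,d\rho_C(t)\leq\lambda-1+\log(4/\lambda)+o(1).$$
\end{lemma}

\begin{proof} We may assume $C=\diag(t_1,\dots,t_n)$ with $t_i\geq0$. Let $A=\diag(\phi_1,\dots,\phi_n)$ with $0\leq\phi_i<1$, and let $\xi,\eta$ be independent and uniform on $S$. By Jensen's inequality,
$$\lambda\sum_i\phi_it_i\leq\lambda\,\E\max_{x,y}(Ux)^TA(Vy)\leq\log\bigl(4^n\,\E e^{\lambda\xi^TA\eta}\bigr).$$
Let $\gamma,\gamma'$ be independent standard Gaussian vectors in $\R^n$. Their lengths are independent of their directions, and $\E e^{t\xi^TA\eta}$ increases with $t\geq0$. Therefore
$$\prod_i(1-\phi_i^2)^{-1/2}=\E e^{\gamma^TA\gamma'}\geq\mathbb P(|\gamma|^2\geq\lambda n)^2\;\E e^{\lambda\xi^TA\eta}.$$
By Cram\'er's theorem the squared probability is $\exp(-n(\lambda-1-\log\lambda)+o(n))$. We combine the two displays and maximize over the $\phi_i$.
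\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}] Put
$$\lambda=10,\qquad\beta=0.11,\qquad\theta=\beta/4,\qquad B=(1+\theta)\pi/\beta,\qquad r=\sqrt{24}/7.$$
Let $\zeta$ be the centered Cauchy distribution with scale $r$. Then $P_\zeta(x)=\frac12\log(x^2+r^2)$ and $\En(\zeta)=\log(2r)$. The mean of $P_\zeta(b\cos\Theta)$ is $\log((r+\sqrt{r^2+b^2})/2)$. Averaging over $b\in[0,B]$ gives
$$X:=\int P_\zeta\,d\upsilon_B=\log\frac{r+\sqrt{r^2+B^2}}2-1+\frac rB\operatorname{arsinh}\frac Br=1.8154\ldots$$
We use the signed measure $\mu:=(1+\theta)\upsilon_B-\theta\zeta$. Since $\log(B/2)=2.68598\ldots$, we have
$$\En(\mu)=(1+\theta)^2\bigl(\log(B/2)-\tfrac12\bigr)-2\theta(1+\theta)X+\theta^2\log(2r)>2.2054.$$
By \eqref{ullman} and Lemma \ref{major}, for $u\geq0$,
\begin{align*}
2P_\mu(\pm u)&\leq\beta\bigl(u-\tfrac14\log(u^2+r^2)\bigr)+2(1+\theta)\bigl(\log(B/2)-1\bigr)\\
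&\leq\beta\Lambda(u)+0.0588+3.4648.
\end{align*}
Let $f(t):=\beta\Lambda(\lambda t)$. Applying \eqref{tangent} to the dilation of $\tilde\rho$ by $\lambda$, we get
$$\En(\tilde\rho)-\int f\,d\rho\leq3.5236-2.2054-\log10<-0.9843.$$
By Lemma \ref{first}, every $C\in K_n$ satisfies $\int f\,d\rho_C\leq0.8893$ if $n$ is large. Since $\En(\upsilon_\pi)>-0.0485$, Lemma \ref{gas} and Theorem \ref{thmq} give
\[\limsup_{n\to\infty}\log r_n\leq0.8893-0.9843+0.0485=-0.0465<\log0.955.\qedhere\]
\end{proof}

\section{Construction of the local model}

In this section we prove the lower bound in Theorem \ref{main}. Fix $0<s<1$ and numbers $0\leq c_1\leq\dots\leq c_k$ with mean $1-s$. For $n=kN$ let $D$ be the diagonal matrix with $k$ consecutive blocks $c_jI_N$. For $|q|<1$ let
$$J(q):=\frac{1+q}2\log(1+q)+\frac{1-q}2\log(1-q),\qquad g(q):=-\frac12\log(1-q^2)-J(q).$$
The function $g$ compares the overlap of two random sign vectors with that of two random points of $S$. Its power series $\sum_{i\geq2}\frac{i-1}{i(2i-1)}q^{2i}$ has non-negative coefficients. For $a\geq0$ and $0\leq q<1$ let
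$$\omega(a):=\frac1{2k}\sum_{j=1}^k\bigl(W(a(2c_j+s))+W(as)\bigr),\qquad \mathcal I(q):=\sup_{a\geq0}\bigl(\omega(a)-a(1-q)\bigr).$$

\begin{theorem}\label{local} {\bf (Approximate local models)} Assume that
\begin{equation}\label{cond}
\inf_{\tau\leq q<1}\bigl(\mathcal I(q)-g(q)\bigr)>0\quad\text{for every }0<\tau<1.
\end{equation}
Then the $\|\cdot\|_2$-distance of $UDV^T$ from $L_n$ tends to $0$ in probability as $N\to\infty$.
\end{theorem}

Constants in the proof may depend on $s,k$ and the $c_j$.

\noindent{\bf Construction of the target set.} Let $\sigma$ be the uniform probability measure on $S\times S$. We regard $z=(\xi,\eta)\in S\times S$ as an $n\times2$ matrix with $N\times2$ blocks $z_1,\dots,z_k$. Let
$$G_j(z):=\frac1Nz_j^Tz_j,\qquad\Sigma_j:=\begin{pmatrix}c_j+s&c_j\\c_j&c_j+s\end{pmatrix}.$$
Let $E$ be the set of those $z$ for which every entry of every $G_j(z)-\Sigma_j$ is at most $n^{-1/4}$ in absolute value. Define $E'$ in the same way with $2n^{-1/4}$.

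Consider the affine space of symmetric tuples for which $k^{-1}\sum_jG_j$ has unit diagonal. Conditioning independent Wishart matrices shows that under $\sigma$ the tuple $(G_j)$ has density proportional to $\prod_j\det(G_j)^{(N-3)/2}$ on the positive definite part of this space. The tuple $(\Sigma_j)$ is an interior point of that part. Hence
\begin{equation}\label{double}
\sigma(E)>0,\qquad\sigma(E')/\sigma(E)=e^{o(n)}.
\end{equation}

\noindent{\bf The distribution of overlaps.} The overlap of $z=(\xi,\eta)$ and $z'=(\xi',\eta')$ is $R(z,z'):=n^{-1}(\xi\cdot\xi',\eta\cdot\eta')$. Let $\Gamma$ be the average of the entrywise squares of the $\Sigma_j$. It is positive definite, and its off-diagonal entry is $k^{-1}\sum_jc_j^2=\|D\|_2^2$. Let $\varphi_\Gamma$ be the centered Gaussian density with covariance $\Gamma$.

\begin{lemma}\label{overlap} Let $F$ be $E$ or $E'$, and let $z,z'$ be independent and uniform in $F$. For large $n$ the overlap has a continuous density $f_F$ with the following properties.
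\begin{enumerate}
\item The functions $t\mapsto n^{-1}f_F(t/\sqrt n)$ converge to $\varphi_\Gamma$ locally uniformly. They are bounded by $C_0e^{-c_0|t|^2}$ for some constants $C_0,c_0>0$.
\item Uniformly for $q\in(-1,1)^2$,
$$f_F(q)\leq\exp\bigl(-(n-5k)(\mathcal I(|q_1|)+\mathcal I(|q_2|))+o(n)\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof} We condition on $G_j=G_j(z)$ and $G_j'=G_j(z')$. All estimates will be uniform in this conditioning. The set $F$ is invariant under rotating each block. So $z_j=\sqrt NO_jG_j^{1/2}$ and $z'_j=\sqrt NO'_j(G'_j)^{1/2}$, with independent uniform orthonormal $2$-frames $O_j,O_j'$ in $\R^N$. With $T_j:=O_j^TO_j'$, the overlap is the diagonal of
\begin{equation}\label{linmap}
\frac1k\sum_jG_j^{1/2}T_j(G_j')^{1/2}.
\end{equation}
Each $T_j$ is a $2\times2$ corner of a Haar orthogonal matrix. Its density on the contractions is proportional to $\det(I-T^TT)^{(N-5)/2}$ \cite[Chapter 7]{Eat}. Thus for $N\geq10$ the density of $\sqrt NT_j$ is continuous and bounded by a constant times $e^{-\tr(T^TT)/4}$. It converges locally uniformly to the standard Gaussian density.

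The overlap is a linear function of $(T_j)$, and this linear map converges to the one with $G_j=G_j'=\Sigma_j$. The limiting map sends a standard Gaussian vector to one with covariance $\Gamma/k$, so it is surjective. Integration over the fibers gives the continuity and the first statement.

For the second statement, note that the fibers have bounded volume and the normalizing constants are polynomial in $n$. It is therefore enough to show that on the fiber over $q$,
\begin{equation}\label{goal}
-\frac1{2k}\sum_j\log\det(I-T_j^TT_j)\geq \mathcal I(|q_1|)+\mathcal I(|q_2|)-o(1).
\end{equation}
Let $a_1,a_2>0$. Let $A=\diag(\pm a_1,\pm a_2)$, with the signs of $q_1$ and $q_2$, and let $H_j:=(G_j')^{1/2}AG_j^{1/2}$. Denote the singular values of $H_j$ by $h_{j1},h_{j2}$. By \eqref{linmap}, von Neumann's trace inequality and \eqref{deflam},
\begin{equation}\label{young}
a_1|q_1|+a_2|q_2|=\frac1k\sum_j\tr(T_jH_j)\leq\frac1k\sum_j\Bigl(\Lambda(h_{j1})+\Lambda(h_{j2})-\frac12\log\det(I-T_j^TT_j)\Bigr).
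\end{equation}
The Cauchy--Schwarz inequality gives $h_{j1}+h_{j2}\leq x_j$, where $x_j:=\frac12\tr(|A|(G_j+G_j'))$. Since $z,z'\in S\times S$, the average of the $x_j$ is exactly $a_1+a_2$. Put $y_j:=|\det H_j|$. With the function $\Phi$ of Lemma \ref{two} we have
$$\Lambda(h_{j1})+\Lambda(h_{j2})\leq x_j-\Phi(x_j,y_j).$$
Write $t_j:=2c_j+s$. Uniformly in $a_1,a_2$,
$$x_j=(1+o(1))\frac{(a_1t_j+a_2s)+(a_1s+a_2t_j)}2,\qquad y_j=(1+o(1))a_1a_2st_j.$$
The stability and the concavity in Lemma \ref{two} give
$$\Phi(x_j,y_j)\geq\tfrac12\bigl(W(a_1t_j)+W(a_2s)+W(a_1s)+W(a_2t_j)\bigr)-o(1),$$
again uniformly. By \eqref{young}, the left side of \eqref{goal} is at least
$$\sum_{l=1}^2\bigl(\omega(a_l)-a_l(1-|q_l|)\bigr)-o(1).$$
Taking the supremum over $a_1,a_2$ proves \eqref{goal}.
\end{proof}

\noindent{\bf Counting pairs of sign vectors.} Let $\pi_F(q)$ be the probability that two fixed points of $S\times S$ with overlap $q$ are both mapped into $F$ by $(U^T,V^T)$. It is continuous in $q$, because translation is continuous in $L^2(O(n)^2)$. The overlap of two independent uniform points of $S$ has density $\psi(q)=(1+o(1))\sqrt{n/2\pi}\,(1-q^2)^{(n-3)/2}$. By Bayes' formula and continuity,
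\begin{equation}\label{bayes}
\pi_F(q)=\frac{\sigma(F)^2f_F(q)}{\psi(q_1)\psi(q_2)}\qquad\text{for every }q\in(-1,1)^2.
\end{equation}
Let $p(q)$ be the probability that two independent uniform sign vectors have overlap $q\in\{-1,-1+2/n,\dots,1\}$. By Stirling's formula,
\begin{equation}\label{stirling}
p(q)/\psi(q)=O(n^{-1}e^{ng(q)})\quad\text{uniformly for }|q|<1,
\end{equation}
and $p(q)/\psi(q)=(2+o(1))/n$ for $q=O(n^{-1/2})$. For pairs $q=(q_1,q_2)$ of such overlaps let $w(q):=p(q_1)p(q_2)\pi_E(q)/\sigma(E)^2$.

\begin{lemma}\label{sums} We have $\sum_qw(q)\to1$ and $\sum_qnq_1q_2\,w(q)\to\|D\|_2^2$.
\end{lemma}

\begin{proof} Fix $0<\tau\leq1/2$ with $\tau^2\leq c_0/2$. First consider $|q_1|,|q_2|\leq\tau$, and put $t=\sqrt nq$. Here $g(q_l)\leq q_l^4$, so $ng(q_1)+ng(q_2)\leq\tau^2|t|^2$. By \eqref{bayes}, \eqref{stirling} and Lemma \ref{overlap} we have $w(q)=O(n^{-1}e^{-c_0|t|^2/2})$. For bounded $t$ we have $w(q)=(4+o(1))n^{-1}\varphi_\Gamma(t)$. The points $t$ form a grid of mesh $2/\sqrt n$. So the two sums over this region converge to $\int\varphi_\Gamma=1$ and $\int t_1t_2\varphi_\Gamma=\|D\|_2^2$.

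Next let $q\in(-1,1)^2$ lie outside this region. By \eqref{cond} we have $\sum_l(\mathcal I(|q_l|)-g(q_l))\geq\alpha$ for a constant $\alpha>0$. Also $g(q_l)\leq\log n$ on the grid. Hence for both $F=E$ and $F=E'$,
\begin{equation}\label{tail}
p(q_1)p(q_2)\pi_F(q)/\sigma(F)^2\leq e^{-\alpha n+o(n)}.
\end{equation}

Finally suppose that some coordinate of $q$ is $\pm1$. Let $q^*$ be obtained by replacing each such coordinate with $\pm(1-2/n)$. This change can be realized by moving the corresponding vector a Euclidean distance $2$, which changes the $G_j$ by $O(n^{-1/2})$. So $\pi_E(q)\leq\pi_{E'}(q^*)$ for large $n$. We also have $p(q_l)\leq p(q_l^*)$. By \eqref{double} and \eqref{tail} we again get $w(q)\leq e^{-\alpha n+o(n)}$. There are only $(n+1)^2$ terms, so the last two regions are negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}] Let $C:=UDV^T$. Let $\mathcal S$ be the set of pairs $(x,y)$ of sign vectors with $(U^Tx,V^Ty)\in E$. Let $M\in L_n$ be the average of $xy^T$ over $\mathcal S$, with $M=0$ if $\mathcal S$ is empty. The random variable $Z:=|\mathcal S|/(4^n\sigma(E))$ satisfies $\E Z=1$ and $\E Z^2=\sum_qw(q)\to1$. Thus $Z\to1$ in probability.

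For $(x,y)\in\mathcal S$ the definition of $E$ gives $\langle xy^T,C\rangle=\|D\|_2^2+O(n^{-1/4})$. Two pairs with overlap $q$ satisfy $\langle xy^T,x'y'^T\rangle=nq_1q_2$. Expanding the square, we get
$$\E\bigl(Z^2\|M-C\|_2^2\bigr)=\sum_qw(q)\bigl(nq_1q_2-\|D\|_2^2+O(n^{-1/4})\bigr).$$
This tends to $0$ by Lemma \ref{sums}. Hence $\|M-C\|_2\to0$ in probability.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}] Let $s=0.06$ and $\rho=\rho^{0.94\pi}$, and fix $\varepsilon>0$. Divide the support of $\rho$ into $k$ intervals of equal measure, and let $c_j$ be the conditional mean on the $j$th interval. We choose $k$ so large that $d_2(\rho_D,\rho)<\varepsilon$. Condition \eqref{cond} holds by Lemma \ref{check}.

If $\Delta\in\Omega_n(\rho,\varepsilon)$ is diagonal with increasing non-negative entries, then $\|\Delta-D\|_2=d_2(\rho_\Delta,\rho_D)<2\varepsilon$. By Theorem \ref{local}, at least half of $\Omega_n(\rho,\varepsilon)$ lies in $L_n+3\varepsilon\mathbb B_n$ for large multiples $n$ of $k$. Given $\delta>0$, choose $\varepsilon$ so that Lemma \ref{thick} applies with $3\varepsilon$. Together with Lemma \ref{gas} we obtain, along the multiples of $k$,
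$$\liminf\log v(L_n)\geq\chi(\rho)-2\delta=\chi(\rho^\pi)+\log0.94-2\delta.$$
For general $n$ let $n'$ be the next multiple of $k$. Then $L_{n'}\subseteq L_n\times[-1,1]^{n'^2-n^2}$ and $n'^2-n^2=O(n)$, so the same bound holds along all $n$. We let $\delta\to0$ and use Theorem \ref{thmq}.
\end{proof}

\section{Generalizations}\label{gen}

\noindent{\bf Marginals.} The full statistics of the experiment consist of the correlation matrix and the $2n$ expectations of the individual outcomes. Let $\widehat K\subseteq\R^{n^2+2n}$ be the classical or the quantum set of these statistics, and let $K$ be $L_n$ or $Q_n$ accordingly. Then $\widehat K\subseteq K\times[-1,1]^{2n}$.

Multiplying all outcomes by a shared random sign shows that $K\times\{0\}\subseteq\widehat K$. Fixing one outcome and choosing all others independently and uniformly shows that $(0,\pm e_i)\in\widehat K$. By convexity,
$$\frac{4^n\,(n^2)!}{(n^2+2n)!}\vol(K)\leq\vol(\widehat K)\leq4^n\vol(K).$$
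Both factors are $e^{O(n\log n)}$, so Theorems \ref{thmq} and \ref{main} hold for the full statistics too.

\noindent{\bf Unbalanced experiments.} Let $L_{m,n}$ and $Q_{m,n}$ be the sets of $m\times n$ correlation matrices. If one party has far more measurements than the other, the rate can be computed exactly.

\begin{proposition} If $m\to\infty$ and $n/m\to\infty$, then
$$\bigl(\vol(L_{m,n})/\vol(Q_{m,n})\bigr)^{1/(mn)}\to\sqrt{2/\pi}.$$
\end{proposition}

\begin{proof} Let $d=mn$ and let $\gamma$ be a standard Gaussian $m\times n$ matrix. Urysohn's inequality gives $\vol(K)^{1/d}\leq(1+o(1))\sqrt{2\pi e}\,\E h_K(\gamma)/d$, where $h_K$ is the support function.

Elements of $Q_{m,n}$ have trace norm at most $\sqrt{mn}$, so $\E h_{Q_{m,n}}(\gamma)\leq\sqrt{mn}(\sqrt m+\sqrt n)$. Also $Q_{m,n}$ contains every matrix whose columns have length at most $1$. These two facts give $\vol(Q_{m,n})^{1/d}\sim\sqrt{2\pi e/m}$.

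We have $h_{L_{m,n}}(\gamma)=\max_x\|\gamma^Tx\|_{\ell_1}$. Each of these $2^m$ functions of $\gamma$ has mean $n\sqrt{2m/\pi}$ and is $\sqrt{mn}$-Lipschitz. By Gaussian concentration, $\E h_{L_{m,n}}(\gamma)\leq n\sqrt{2m/\pi}+O(m\sqrt n)$. Hence $\vol(L_{m,n})^{1/d}\leq(2+o(1))\sqrt{e/m}$.

On the other hand, $L_{m,n}$ contains every matrix whose columns lie in the zonotope $\{\E(xf(x)):|f|\leq1\}$, where $x$ is uniform in $\{-1,1\}^m$. This zonotope has volume $2^m\E|\det X|/m!$, where $X$ is a uniform $m\times m$ sign matrix. Tao and Vu \cite{TV} proved that $|\det X|\geq\sqrt{m!}\,e^{-o(m)}$ with probability $1-o(1)$. So $\vol(L_{m,n})^{1/d}\sim2\sqrt{e/m}$.
\end{proof}

In the balanced case a gap remains between our first and second moment bounds.

\begin{question} Does $r_n$ converge, and if so, to what limit?
\end{question}

\section{Appendix (technical lemmas)}

\begin{lemma}\label{major} For $u\geq0$ we have $W(u)-\frac14\log(u^2+\frac{24}{49})\leq\frac37+\frac14\log\frac{32}{21}<0.534$.
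\end{lemma}

\begin{proof} Write $u=\phi/(1-\phi^2)$. By \eqref{wform}, the derivative of the left side has the sign of
$$\frac{48}{49}-\frac{\phi}{(1+\phi)^2(1-\phi)}.$$
The last fraction is increasing on $[0,1)$ and equals $48/49$ at $\phi=3/4$. So the maximum is attained at $u=12/7$, where it has the stated value.
\end{proof}

\begin{lemma}\label{two} For $y>0$ and $x\geq2\sqrt y$ let $\Phi(x,y):=W(u_+)+W(u_-)$, where $u_+\geq u_->0$ have sum $x$ and product $y$.
\begin{enumerate}
\item For fixed $y$, the function $\Phi(x,y)$ is concave in $x$, and $x-\Phi(x,y)$ is increasing in $x$.
\item If $x'/x\to1$ and $y'/y\to1$, then $\Phi(x',y')-\Phi(x,y)\to0$, uniformly on the domain.
\end{enumerate}
\end{lemma}

\begin{proof} For $x>2\sqrt y$ we have $\partial u_\pm/\partial x=\pm u_\pm/(u_+-u_-)$. By \eqref{wform},
$$\frac{\partial\Phi}{\partial x}=1-\frac xh,\qquad\text{where }h:=\sqrt{u_+^2+\tfrac14}+\sqrt{u_-^2+\tfrac14}.$$
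Thus $x-\Phi$ is increasing. With $b:=\frac14-y$ we have $h^2=x^2+2b+2\sqrt{b^2+x^2/4}$, and so
$$\frac{h^2}{x^2}=1+\frac1{2(\sqrt{b^2+x^2/4}-b)}.$$
This decreases in $x$, which proves concavity.

For the second statement we use $u_+=\frac x2(1+\sqrt{1-4y/x^2})$ and $u_-=y/u_+$. These formulas show that $u'_\pm/u_\pm\to1$ uniformly. It remains to recall that $W(e^t)$ is Lipschitz in $t$.
\end{proof}

\begin{lemma}\label{check} Let $s=0.06$ and $B=0.94\pi$. Let $c_1,\dots,c_k$ be the conditional means of $\rho^B$ on $k$ intervals of equal measure. Then \eqref{cond} holds.
\end{lemma}

\begin{proof} We treat three ranges of $q$.

{\it The range $0<q\leq0.7$.} By Jensen's inequality $k^{-1}\sum_jc_j^2\leq B^2/6$. Therefore $\frac1{2k}\sum_j((2c_j+s)^2+s^2)<3.03$. From $W(u)\geq u-u^2/2$ we get $\omega(a)\geq a-3.03a^2/2$, and so $\mathcal I(q)\geq q^2/6.06$. The function $g(q)/q^2$ is increasing and $g(0.7)<0.067$. Hence $g(q)\leq0.14q^2$ and $\mathcal I(q)-g(q)\geq0.02q^2$ in this range.

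For the other two ranges we need a lower bound on $\omega$. We use the concavity of the logarithm, then the convexity of $t\mapsto\log(e^t+s)$ together with $\E\log|2\cos\Theta|=0$. This gives
\begin{align*}
\frac1k\sum_j\log(2c_j+s)&\geq\E\log(BY|2\cos\Theta|+s)\geq\E\log(BY+s)\\
&=\frac{(B+s)\log(B+s)-s\log s}B-1>0.1825>\log1.2.
\end{align*}
Since $W(e^t)$ is increasing and convex, it follows that
$$\omega(a)\geq\omega_0(a):=\tfrac12W(1.2a)+\tfrac12W(0.06a)\geq W(\sqrt{0.072}\,a)\geq W(a)-0.658.$$
The last inequality uses the Lipschitz bound and $-\frac14\log0.072<0.658$.

{\it The range $0.99\leq q<1$.} Take $a=q/(1-q^2)$. By \eqref{wform} we have $W(a)-a(1-q)=-\frac12\log(1-q^2)$. Since $J(0.99)>0.661$, we get $\mathcal I(q)-g(q)\geq J(q)-0.658>0.003$.

{\it The range $0.7\leq q\leq0.99$.} For every $a$ we have $\mathcal I(q)\geq\ell_a(q):=\omega_0(a)-a(1-q)$. The function $\ell_a-g$ is concave, so its minimum on an interval is attained at an endpoint. The following table covers the range. The values of $\omega_0$ are computed from \eqref{wform}.
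$$\begin{array}{c|c|c|c|c}
\text{interval}&a&\omega_0(a)\geq&\ell_a\text{ at the endpoints}\geq&g\text{ at the endpoints}\leq\\\hline
{[0.7,\,0.85]}&1&0.375&0.075,\ 0.225&0.067,\ 0.215\\
{[0.85,\,0.92]}&3&0.669&0.219,\ 0.429&0.215,\ 0.412\\
{[0.92,\,0.95]}&6&0.901&0.421,\ 0.601&0.412,\ 0.588\\
{[0.95,\,0.965]}&10&1.097&0.597,\ 0.747&0.588,\ 0.734\\
{[0.965,\,0.977]}&15&1.267&0.742,\ 0.922&0.734,\ 0.916\\
{[0.977,\,0.985]}&25&1.494&0.919,\ 1.119&0.916,\ 1.109\\
{[0.985,\,0.99]}&40&1.713&1.113,\ 1.313&1.109,\ 1.297
\end{array}$$
Thus $\mathcal I-g\geq0.003$ in this range as well.
\end{proof}

\end{document}
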